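\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbf G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bc}{\mathbf c}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lle}{\preccurlyeq}

\begin{document}

\title{The second moment of Rankin--Selberg $L$-functions for all pairs of levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of level $N$, and let $g$ run over the newforms of level $M$, all with trivial nebentypus and bounded archimedean parameter. For coprime $M,N$ we prove
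\[
\sum_g\left|L^{(j)}(\tfrac12+it,f\otimes g)\right|^2\ll_{t,j,\epsilon}(MN)^{\epsilon}\Big(M+\frac{MN}{(M+N)^{\delta}}+M^{1/3}N^{1-\delta/3}\Big),\qquad \delta=\frac{25}{64}.
\]
This is the Lindel\"of bound on average for $N\le M^{25/64}$. It also saves a power over the large sieve for all $N\ge M$, where the family is small compared with the conductor. We prove the corresponding bound for arbitrary $M$ and $N$, which need be neither coprime nor square-free. For almost all $M$ the Lindel\"of range extends to $N\le M^{1/2}$.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

\subsection{Introduction}
Let $f$ and $g$ be newforms of coprime levels $N$ and $M$. The function $L(s,f\otimes g)$ has conductor $\mathfrak Q=(MN)^2$, so convexity bounds its central value by $(MN)^{1/2+\epsilon}$, while the Lindel\"of Hypothesis predicts $(MN)^\epsilon$. For the second moment
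\[
\mathcal M=\sum_{g\text{ of level }M}\left|L(\tfrac12,f\otimes g)\right|^2,
\]
taken over forms with bounded archimedean parameter, the prediction is $M(MN)^\epsilon$. The spectral large sieve \cite{DI} gives $(MN)^{1+\epsilon}$, and any power saving over this implies subconvexity.

For fixed $f$ this moment was studied by Kowalski--Michel--VanderKam \cite{KMV}. With both levels varying, Holowinsky--Munshi \cite{HM} obtained subconvexity for $N=M^\eta$ with $0<\eta<2/21$, and Hou--Zhang \cite{HZ} reached $\eta<2/15$. For square-free $N$, and $f$ of weight greater than $2$ or a non-exceptional Maa{\ss} form, Ye \cite[Theorem 1.1]{Y} proved
\begin{equation}\label{ye}
\mathcal M\ll (MN)^\epsilon\big(M+M^{1-\beta}N+M^{2/3-\beta}N^{4/3}\big),\qquad \beta=\tfrac{11}{4875}.
\end{equation}
This is of Lindel\"of strength for $N\le M^\beta$, and it improves on the large sieve only when $N<M^{1+3\beta}$.

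Most later work concerns individual values. For distinct prime levels, Raju \cite{R} saved $\max(M,N)^{1/64}$ over convexity. The period method of Venkatesh \cite{V} and Michel--Venkatesh \cite{MV} was extended to jointly ramified forms by Hu--Michel--Nelson \cite{HMN}, and was made explicit by Zacharias \cite{Z}, Miao \cite{Mi} and Humphries--Yang \cite{HY}. These period arguments average over level $[M,N]$, a larger family than ours. Summing the individual bounds over $g$ improves on the large sieve only if $M$ is a very small power of $N$; with \cite{R} one needs $M<N^{1/32}$. We know of no earlier power saving for $\mathcal M$ at, say, prime levels $N\asymp M^2$.

In this paper we bound $\mathcal M$ for every pair of levels. We control it by the operator norm of a matrix of size about $N\times M$ whose entries are Hecke translates of one Eisenstein series. The matrix involves neither $f$ nor $g$, and it has the same norm as its transpose. We can therefore always take the saving from the larger level, even if that is the level of the single form $f$.

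\subsection{Main Results}
Let $\cF(M,T)$ be the set of holomorphic or Maa{\ss} newforms $g$ of level $M$ and trivial nebentypus with archimedean parameter $|t_g|\le T$. Let $\theta\le 7/64$ be an admissible exponent towards the Ramanujan conjecture \cite{K}, and put
\[
\delta=\tfrac12-\theta,\qquad D=(M,N),\qquad M=DM_1,\qquad N=DN_1 .
\]
Thus $\delta=25/64$ is admissible. We fix $t_0\ge1$, and all implied constants may depend on $t_0$, $j$ and $\epsilon$. The remaining notation is explained in Section \ref{prelim}.

\begin{pro}\label{main}
Let $M,N$ be any positive integers, $f\in\cF(N,t_0)$, $T\ge 1+|t|$, $0<\epsilon<1/100$ and $|s-\frac12-it|\le\epsilon/2$. Then
\[
\sum_{g\in\cF(M,T)}|L(s,f\otimes g)|^2\ll (MNT)^{O(\epsilon)}\,T^2D\,\mathcal B,
\]
where $\mathcal B$ is either of the quantities
\begin{align}
&M_1+(1+|t|)^{1/2}M_1^{1-\delta}N_1,\label{B1}\\
&N_1P^{-1}+(1+|t|)^{1/2}M_1N_1^{1-\delta}P^2\qquad (P\in\Z,\ 1\le P\le N).\label{B2}
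\end{align}
\end{pro}

\begin{thm}\label{moment}
Let $M,N$ be any positive integers, $f\in\cF(N,t_0)$, $T\ge1+|t|$ and $j\ge0$. Then
\begin{multline*}
\sum_{g\in\cF(M,T)}\left|L^{(j)}(\tfrac12+it,f\otimes g)\right|^2\\
\ll (MNT)^\epsilon\, T^2\Big\{M+(1+|t|)^{1/2}D\Big(\frac{M_1N_1}{(M_1+N_1)^{\delta}}+M_1^{1/3}N_1^{1-\delta/3}\Big)\Big\}.
\end{multline*}
\end{thm}

\begin{rem}
For coprime levels and bounded $T$, the theorem reads
\[
\mathcal M\ll(MN)^\epsilon\times
\begin{cases}
M, & N\le M^{25/64},\\
M^{39/64}N, & M^{25/64}\le N\le M,\\
MN^{39/64}, & M\le N\le M^{64/25},\\
M^{1/3}N^{167/192}, & M^{64/25}\le N.
\end{cases}
\]
In the first two ranges, the exponent $\beta$ in \eqref{ye} becomes $25/64$ and the term $N^{4/3}$ disappears. In the last two ranges \eqref{ye} gives no saving once $N\ge M^{1+3\beta}$.
\end{rem}

\begin{rem}
The term $MT^2$ is the expected size of the family. The largest power of $1+|t|$ that occurs is $5/2$, against $24$ in \cite{Y}. The first two terms of \eqref{ye} are printed there without a power of $1+|t|$. However, the approximate functional equation has length $MN(1+|t|)^2$, and at that length \cite[Proposition 1.1]{Y} also produces a factor $(1+|t|)^2$ in them.
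\end{rem}

\begin{cor}\label{single}
Let $M\le N$, $f\in\cF(N,t_0)$ and $g\in\cF(M,t_0)$. Then
\[
L^{(j)}(\tfrac12+it,f\otimes g)\ll(1+|t|)^{5/4+\epsilon}[M,N]^{1/2+\epsilon}\big(N_1^{-\delta/2}+N_1^{-\delta/6}M_1^{-1/3}\big).
\]
\end{cor}

\begin{rem}
For coprime $M\asymp N$ this is the Burgess-type bound $\mathfrak Q^{3/16+\theta/8+\epsilon}$. Theorem \ref{moment} says more: the square of this bound holds for the whole sum over $g$. At $M=1$ the exponent is the one familiar from amplified spectral reciprocity, cf.\ \cite{BK,Z}. When both levels are powers of one prime, stronger individual bounds are known in some ranges \cite{Pe}.
\end{rem}

For most $M$ the loss from $\theta$ in \eqref{B1} can be removed, for all $f$ at once.

\begin{thm}\label{almost}
For any positive integer $N$ and any $X\ge1$,
\[
\sum_{\substack{M\le X\\ (M,N)=1}}\ \max_{f\in\cF(N,t_0)}\sum_{g\in\cF(M,t_0)}\left|L(\tfrac12,f\otimes g)\right|^2\ll (XN)^\epsilon X\big(X+X^{1/2}N\big).
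\]
In particular, let $\eta>0$. For all but $O_\eta(N^{2-\eta})$ of the levels $M\in[N^2,2N^2]$ coprime to $N$, the Weyl-type bound $|L(\frac12,f\otimes g)|\le(MN)^{1/3+\eta}$ holds for all $f\in\cF(N,t_0)$ and $g\in\cF(M,t_0)$.
\end{thm}

\begin{rem}
If our matrix behaved like a random one, we would get $\mathcal M\ll(M+N)^{1+\epsilon}$ for all coprime levels. Theorem \ref{moment} gives this when $\min(M,N)\le\max(M,N)^{25/64}$. We do not prove it in the remaining range, where at $M\asymp N$ it would imply $L(\frac12,f\otimes g)\ll\mathfrak Q^{1/8+\epsilon}$. Nor can we remove $\theta$ for every $M$.
\end{rem}

The results above rest on the following inequality of large sieve type. Here $\cX$ is the space of unimodular lattices in the plane, $S(n)$ indexes the sublattices with cyclic quotient of order $n$, and $\Theta_w(h)=\Theta(hw)$.

\begin{thm}\label{sieve}
Let $\Theta$ be a bounded measurable function on $\cX$, let $n\ge1$, and let $\cW$ be a finite union of sets $S(m)$ with $(m,n)=1$. There is a function $B\ge0$ on $\cX$ with
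\[
\|B\|\ll n^{1-\delta+\epsilon}\Big\|\sum_{w\in\cW}|\Theta_w|^2\Big\|
\]
such that, for every $h$ and all complex numbers $c_w$,
\[
\sum_{x\in S(n)}\Big|\sum_{w\in\cW}c_w\Theta(hxw)\Big|^2\le |S(n)|\,\Big\|\sum_{w\in\cW}c_w\Theta_w\Big\|^2+B(h)\sum_{w\in\cW}|c_w|^2 .
\]
\end{thm}

\begin{rem}
Several of our tools are borrowed. Bounding a period by Cauchy's inequality, regrouping the four factors and using a spectral gap goes back to \cite{BR,V,MV}. The archimedean test vectors follow \cite{BH,MV}, and the amplifier is that of \cite{DFI}. Estimating an operator norm by a fourth trace is standard; see \cite{Pa} for a recent use of traces with Kloosterman sums. The shape $M+M^{1/2}N$ is the level analogue of the short spectral moments in \cite{BJN}.
\end{rem}

\subsection{The Structure of this Paper}
Section \ref{prelim} collects notation and basic lemmas. Section \ref{deduce} deduces Theorem \ref{moment} and Corollary \ref{single} from Proposition \ref{main}. We sketch the proof of the proposition in Section \ref{sketch} and give it in Section \ref{proof}. It uses two archimedean lemmas, proved in Section \ref{weights}, and Theorem \ref{sieve}, proved in Section \ref{last} together with Theorem \ref{almost}.

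\section{Preliminaries}\label{prelim}

We write $U\lle U'$ for $U\ll(MNT)^{O(\epsilon)}U'$, where the constant in the exponent is absolute.

\subsection{Automorphic Forms and Normalizations}
Let $\GG=PGL_2$. We give $[\GG]=\GG(\mathbb Q)\backslash\GG(\mathbb A)$ and $K=\prod_pK_p$, $K_p=\GG(\Z_p)$, their invariant probability measures, and $\|\cdot\|$ always denotes an $L^2$-norm. Let $K_0(q)$ and $K(q)$ be the usual congruence subgroups of $K$, and put
\[
a(y)=\begin{pmatrix}y&\\&1\end{pmatrix},\qquad n(x)=\begin{pmatrix}1&x\\&1\end{pmatrix},\qquad \bar n(u)=\begin{pmatrix}1&\\u&1\end{pmatrix}.
\]

Let $g$ be a newform of level $q$, with Hecke eigenvalues $\lambda_g(n)\in\R$ and representation $\pi_g\subset L^2([\GG])$. We put $t_g=(k-1)/2$ if $g$ is holomorphic of weight $k$. If $g$ is a Maa{\ss} form, its Laplace eigenvalue is $\frac14+t_g^2$. By Iwaniec \cite{Iw} and Hoffstein--Lockhart \cite{HL} (see also \cite[Section 2]{HaM}),
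\begin{equation}\label{rankin}
\sum_{n\le X}\lambda_g(n)^2\ll X\big(Xq(1+|t_g|)\big)^\epsilon,\qquad
\operatorname*{Res}_{z=1}\sum_{n\ge1}\frac{\lambda_g(n)^2}{n^z}=\big(q(1+|t_g|)\big)^{o(1)}.
\end{equation}
The lower bound is ineffective for dihedral forms, and so are our implied constants.

We realize $\pi_{g,\infty}$ in its Kirillov model. This contains $C_c^\infty(\R^\times)$ and has the invariant norm $\|W\|^2=\int_{\R^\times}|W(y)|^2d^\times y$. The vector of $\pi_g$ which is new at all primes and equals $W$ at infinity satisfies
\begin{equation}\label{fourier}
\varphi\big(n(x)a(y)\bar n(u)\big)=\sum_{n\ne0}\frac{\lambda_g(|n|)}{\sqrt{|n|}}\,\big(\bar n(u)W\big)(ny)\,e(nx).
\end{equation}
Its squared norm is an absolute constant times $\|W\|^2$ times the residue in \eqref{rankin}.

Throughout, $V\in C_c^\infty((1,2))$ is a fixed real function with $\|V\|=1$.

\subsection{Rankin--Selberg Convolution and $L$-functions}
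Let $f,g$ have levels $N,M$. Put $Q=[M,N]$ and
\[
\mathcal D(z)=\zeta^{(Q)}(2z)\sum_{n\ge1}\lambda_f(n)\lambda_g(n)n^{-z},
\]
where the superscript removes the Euler factors at primes dividing $Q$. The Euler factors of $\mathcal D(z)$ and $L(z,f\otimes g)$ agree for $p\nmid Q$. For $p\mid Q$, each is a product of at most four terms $(1-\xi p^{-z})^{-1}$ with $|\xi|\le p^{2\theta}$. Hence
\begin{equation}\label{naive}
|L(z,f\otimes g)|\ll Q^\epsilon|\mathcal D(z)|\qquad(\Re z\ge 2/5).
\end{equation}

\subsection{Lattices and Hecke Operators}
The space $\cX=[\GG]/K=SL_2(\Z)\backslash SL_2(\R)$ consists of the unimodular lattices $\Lambda=\Z^2h$. We regard functions on $\cX$ as $K$-invariant functions on $[\GG]$. Put $\hgt(\Lambda)=\max_{0\ne v\in\Lambda}|v|^{-2}$. The set where $\hgt\ge H$ has measure $O(1/H)$.

The set $\GG(\mathbb A_{\rm fin})/K$ is the restricted product of the Bruhat--Tits trees, with base point $o$. Let $\dist(w,w')=\prod_pp^{\dist_p(w,w')}$. The group acts transitively on pairs of points at a given distance. Put
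\[
S(n)=\{x:\dist(o,x)=n\},\qquad \nu(n)=|S(n)|=n\prod_{p\mid n}(1+p^{-1}).
\]
We represent points of $S(n)$ by group elements that are trivial at all $p\nmid n$. For coprime $m,n$, multiplication is then a bijection $S(m)\times S(n)\to S(mn)$. Let $\Lambda=ho$. As $x$ runs over $S(n)$, the point $hx\in\cX$ runs over the lattices $n^{-1/2}\Lambda_x$, where $\Lambda_x\subset\Lambda$ and $\Lambda/\Lambda_x\cong\Z/n\Z$.

Let $\gamma_n=\operatorname{diag}(1,n)\in\GG(\mathbb A_{\rm fin})$ and $o_n=\gamma_no$. The pair $(o,o_n)$ has stabilizer $K_0(n)$, and for $h\in SL_2(\R)$ we have $ho_n=n^{-1/2}(n\Z\oplus\Z)h$.

On functions fixed by $K_p$ for all $p\mid n$, define the self-adjoint operator
\[
\cT_n\Psi(h)=\sum_{x\in S(n)}\Psi(hx).
\]
If $g$ has level $q$ coprime to $n$, its eigenvalue on $\pi_g$ is $\sqrt n\,\lambda_g^*(n)$, where $\lambda_g^*(n)=\sum_{d^2\mid n}\mu(d)d^{-1}\lambda_g(n/d^2)$. By \eqref{rankin},
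\begin{equation}\label{star}
\sum_{n\le X,\ (n,q)=1}\frac{\lambda^*_g(n)^2}{n}\ll\big(Xq(1+|t_g|)\big)^\epsilon .
\end{equation}

\begin{lem}\label{gap}
Let $\dist(o,w)$ and $\dist(o,w')$ be coprime to $n$. If $\Psi\in L^2([\GG])$ has mean zero and is fixed by the stabilizer of $(w,w')$, then $\|\cT_n\Psi\|\ll n^{1-\delta+\epsilon}\|\Psi\|$.
\end{lem}
\begin{proof}
After a translation at the primes not dividing $n$, the function $\Psi$ lives on $[\GG]/K_0(m)=\Gamma_0(m)\backslash SL_2(\R)$, where $m=\dist(w,w')$. The residual spectrum of this space consists of the constants. The eigenvalues of $\cT_n$ are $O(n^{1/2+\theta+\epsilon})$ on the cuspidal spectrum and $O(n^{1/2+\epsilon})$ on the continuous spectrum.
\end{proof}

We use two counting facts.

\smallskip\noindent\textbf{(C1)} A unimodular lattice has at most two primitive vectors of length less than $1$, and $O(1+r^2)$ of length at most $r$. Indeed, independent primitive vectors with consecutive directions span disjoint triangles of area at least $1/2$.

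\smallskip\noindent\textbf{(C2)} Two points of $S(n)$ are at distance $d^2$ for some $d\mid n$. The number $\varrho_n(d)$ of points of $S(n)$ at distance $d^2$ from a given one is at most $d$, as one sees in each tree. Let $v\in\Lambda$ be primitive. Its order modulo $\Lambda_x$ divides $d$ if and only if $v\in\Lambda_x+(n/d)\Lambda$. So the order equals $d$ exactly when $\Lambda_x$ is at distance $d^2$ from $\Z v+n\Lambda$, which happens for $\varrho_n(d)$ points $x$. In that case $dv$ is primitive in $\Lambda_x$, and every primitive vector of $\Lambda_x$ arises once in this way.

\subsection{Incomplete Eisenstein Series}
For a function $\psi$ on $\R^2\setminus\{0\}$ put
\[
\cS\psi(\Lambda)=\sum_{v\in\Lambda\text{ primitive}}\psi(v).
\]
Suppose that $\psi$ is measurable and $\psi(v)\ll_\psi(1+|v|)^{-3}$. Then $\cS\psi$ is bounded by (C1), and its mean is $\zeta(2)^{-1}\int\psi$. Let $\cS^0\psi$ be $\cS\psi$ minus its mean. The classical inner product formula for incomplete Eisenstein series and the unitarity of the intertwining operator give
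\begin{equation}\label{variance}
\|\cS^0\psi\|\ll\|\psi\|_{L^2(\R^2)}
\end{equation}
with an absolute constant. See \cite{GJ}, and \cite{KY} for the language of lattices. One passes from compactly supported $\psi$ to our class by dominated convergence.

\begin{lem}\label{tempered}
Let $\psi$ be as above and $\Theta=\cS^0\psi$. Then
\[
\|\cT_n\Theta\|\ll n^{1/2+\epsilon}\|\psi\|,\qquad \Big\|\sum_{w\in S(n)}c_w\Theta_w\Big\|^2\ll n^\epsilon\|\psi\|^2\sum_{w}|c_w|^2 .
\]
\end{lem}
\begin{proof}
By (C2), $\cT_n\Theta=\sum_{d\mid n}\varrho_n(d)\,\cS^0[\psi(dn^{-1/2}\,\cdot\,)]$. The dilated function has norm $d^{-1}n^{1/2}\|\psi\|$, so \eqref{variance} gives the first bound. If $\dist(w,w')=d^2$, then
\[
\langle\Theta_w,\Theta_{w'}\rangle=\nu(d^2)^{-1}\langle\Theta,\cT_{d^2}\Theta\rangle\ll d^{-1+\epsilon}\|\psi\|^2 .
\]
By (C2), the absolute row sums of the Gram matrix are $O(n^\epsilon\|\psi\|^2)$. This gives the second bound.
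\end{proof}

\subsection{The Mass of a Cusp Form over $\cX$}
The next lemma takes the place of the sup-norm bound used in \cite{Y}.

\begin{lem}\label{mass}
Let $f\in\cF(N,t_0)$, $N\mid q$ and $r>0$. Let $\varphi=a(r)V\otimes\varphi_{\rm fin}\in\pi_f$ be fixed by $K(q)$. Then
\[
\int_K|\varphi(hk)|^2dk\ll\big(q(r+r^{-1})\big)^{O(\epsilon)}\,\|\varphi\|^2\hgt(h)^{-3\epsilon}.
\]
\end{lem}
\begin{proof}
Translation by $a(r)$ changes heights by a factor at most $r+r^{-1}$, so we may take $r=1$. Let $\varphi'=W\otimes\varphi_{\rm fin}$ with $W\in C_c^\infty((1,2))$, and let $W_q$ be the Whittaker function of $\varphi_{\rm fin}$ at the primes dividing $q$. Unfolding the spherical Eisenstein series $E_0(\cdot,z)=\frac12\cS[\,|\cdot|^{-2z}]$ gives, for real $z>1$,
\[
\int_{[\GG]}|\varphi'|^2E_0(\cdot,z)=c\,I_\infty(z)I_q(z)\sum_{(n,q)=1}\lambda_f(n)^2n^{-z}.
\]
Here $c>0$ is absolute, and
\[
I_\infty(z)=\int_{SO(2)}\int|(kW)(y)|^2|y|^{z-1}d^\times y\,dk,\qquad
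I_q(z)=\iint|W_q(a(y)k)|^2|y|^{z-1}d^\times y\,dk,
\]
the second integral being over $y\in\prod_{p\mid q}\mathbb Q_p^\times$ and $k\in\prod_{p\mid q}K_p$.

Since $K(q)$ is normal in $K$, the integrand of $I_q$ vanishes unless $qy$ is integral. Thus $|y|\le q$ and $I_q(1+3\epsilon)\le q^{3\epsilon}I_q(1)$. Multiplication by $2\pi iy$ is the action of an element of the Lie algebra, and $|y|^{3\epsilon}\le1+y^2$. So $I_\infty(1+3\epsilon)$ is bounded by the square of a first order Sobolev norm of $W$. The residue at $z=1$ for $W=V$, together with \eqref{rankin}, shows that $I_q(1)\ll q^\epsilon\|\varphi\|^2$. Since $E_0(\cdot,z)\ge\hgt^z$, we obtain
\[
\int_{[\GG]}|\mathsf D\varphi|^2\hgt^{1+3\epsilon}\ll q^{O(\epsilon)}\|\varphi\|^2
\]
for every monomial $\mathsf D$ of degree at most $2$ in a fixed basis of $\mathfrak{sl}_2(\R)$.

Let $\mathcal U$ be a fixed compact neighbourhood of the identity in $SL_2(\R)$. By Sobolev's inequality, $|\varphi(h)|^2\ll\sum_{\mathsf D}\int_{\mathcal U}|\mathsf D\varphi(hu)|^2du$. The map $u\mapsto hu$ from $\mathcal U$ to $\cX$ has fibres of size $O(\hgt(h))$, and $\hgt(hu)\asymp\hgt(h)$. Averaging over $K$ therefore gives
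\[
\hgt(h)^{3\epsilon}\int_K|\varphi(hk)|^2dk\ll\sum_{\mathsf D}\int_{[\GG]}|\mathsf D\varphi|^2\hgt^{1+3\epsilon},
\]
and the lemma follows.
\end{proof}

\section{The Deduction of Theorem \ref{moment} and Corollary \ref{single} from Proposition \ref{main}}\label{deduce}

\begin{proof}[Proof of Theorem \ref{moment}]
By Cauchy's formula on the circle $|s-\frac12-it|=\epsilon/2$, the bounds of Proposition \ref{main} hold for the $j$-th derivative at $\frac12+it$. If $M_1\ge N_1$, use \eqref{B1}. If $M_1<N_1$, use \eqref{B2} with $P=\lceil(N_1^\delta/M_1)^{1/3}\rceil$. Then
\[
N_1P^{-1}+M_1N_1^{1-\delta}P^2\ll M_1N_1^{1-\delta}+M_1^{1/3}N_1^{1-\delta/3}.
\]
The theorem follows after renaming $\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{single}]
Take $T=t_0+|t|$ in Theorem \ref{moment}, keep one term, and use $[M,N]=DM_1N_1$.
\end{proof}

\section{A Sketch Proof of Proposition \ref{main}}\label{sketch}

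This section is heuristic and is not used later. Let $M,N$ be distinct primes and let $T$ be bounded. We ignore the growth of the Eisenstein series $E$ in the cusp. Above a point $h\in\cX$, the form $f$ takes $N+1$ values $F_x(h)$ and the form $g$ takes $M+1$ values $G_y(h)$, all of size $1$ on average. The Rankin--Selberg integral becomes
\[
\sqrt{MN}\,L(\tfrac12,f\otimes g)\approx\int_{\cX}\sum_{x\in S(N)}\sum_{y\in S(M)}F_x(h)\,E(hxy)\,\overline{G_y(h)}\,dh .
\]
This is linear in $g$, so we may replace $g$ by any unit vector in the span of the family. Moreover $\sum_x|F_x(h)|^2\ll N$ for every $h$. By duality,
\[
\mathcal M\ll\int_\cX\|\mathbf E(h)\|_{\rm op}^2\,dh,\qquad \mathbf E(h)=\big(E(hxy)\big)_{x,y}.
\]

The entries of $\mathbf E\mathbf E^*$ are the functions $\cT_M(E_x\overline{E_{x'}})$. Their means form a matrix of norm about $M$. What remains has $N^2$ entries of size $M^{1-\delta}$. Hence $\mathcal M\ll M+M^{1-\delta}N$. The same argument for $\mathbf E^*\mathbf E$ gives $\mathcal M\ll N+N^{1-\delta}M$.

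Finally, amplifying $f$ with $P$ primes multiplies the number of columns by at most $P^3$ and gains a factor $P$. This gives $\mathcal M\ll N/P+N^{1-\delta}MP^2$.

\section{The Proof of Proposition \ref{main}}\label{proof}

The term $g=f$ occurs only if $M=N$. The conductor of $f\otimes f$ is at most $N^2$, so this term is $\lle NT^2$ by convexity. This is admissible in both \eqref{B1} and \eqref{B2}. From now on $g\ne f$. Put
\[
R=(1+|t|)^{1/4}.
\]

\subsection{Step 1. Reducing to periods of an Eisenstein series of level one.}
Fix an even smooth function $\alpha\ge0$ supported in $[-1,1]$ with integral $1$. For $v=(v_1,v_2)$ put
\begin{gather*}
\phi(v)=\alpha(v_1)V(|v_2|)^2|v_2|^{-2s},\qquad \phi_z(v)=\int_0^\infty\phi(rv)r^{2z}d^\times r,\\
E(\Lambda,z)=\sum_{0\ne v\in\Lambda}\phi_z(v).
\end{gather*}
The function $\phi_z$ is homogeneous of degree $-2z$. The series converges for $\Re z>1$, and by \eqref{poisson} below it continues to all $z\ne1$ with moderate growth in $\Lambda$. For $h\in SL_2(\R)$, M\"obius inversion gives
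\begin{equation}\label{mobius}
\zeta^{(Q)}(2z)\sum_{\substack{(c,d)=1\\ Q\mid c}}\phi_z\big((c,d)h\big)=\sum_{q\mid Q}\mu(Q/q)\,(Q/q)^{-2z}q^{-z}E(ho_q,z).
\end{equation}
Indeed, both sides equal the sum of $\phi_z((c,d)h)$ over non-zero $(c,d)$ with $Q\mid c$ and $(d,Q)=1$.

Let $V_s(y)=V(y)y^{1-\bar s}$ and $\rho=c_0T^{-2}$, with $c_0$ as in Lemma \ref{arch}. Let $F\in\pi_f$ and $G_g\in\pi_g$ be the vectors \eqref{fourier} with archimedean components $a(\rho)V$ and $a(\rho)V_s$. Then $\|F\|,\|G_g\|\lle1$. Put
\[
I_q(g,z)=\int_{[\GG]}F(h)\overline{G_g(h)}E(ho_q,z)\,dh
\]
and
\begin{equation}\label{Jdef}
\mathcal J(u,z)=\int_{\R^\times}\big(\bar n(u)V\big)(y)\,\overline{\big(\bar n(u)V_s\big)(y)}\,|y|^{z-1}d^\times y,
\end{equation}
where $\bar n(u)$ acts on $V$ through $\pi_{f,\infty}$ and on $V_s$ through $\pi_{g,\infty}$.

Integrate \eqref{mobius} against $F\overline{G_g}$ over $\Gamma_0(Q)\backslash SL_2(\R)$, and unfold in the coordinates of \eqref{fourier}. Since $\bar n(u)a(\rho)=a(\rho)\bar n(\rho u)$, we get
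\[
\mathcal D(z)\,\rho^{1-z}\int_\R\mathcal J(\rho u,z)\phi_z(u,1)\,du=c\,\nu(Q)\sum_{q\mid Q}\mu(Q/q)(Q/q)^{-2z}q^{-z}I_q(g,z)
\]
with an absolute constant $c>0$. The function $\phi_z(u,1)$ is supported in $|u|\le1$, so by \eqref{whittaker} the identity continues to $z=s$. There $\phi_s(u,1)=\int\alpha(ru)V(r)^2d^\times r$ is non-negative and has integral at least $1/2$. By Lemma \ref{arch}, the $u$-integral has modulus at least $1/4$. With \eqref{naive} we conclude that
\begin{equation}\label{period}
|L(s,f\otimes g)|^2\lle T^2\sum_{q\mid Q}q\,|I_q(g,s)|^2 .
\end{equation}

\subsection{Step 2. Writing the second moment as a bilinear form.}
Fix $q\mid Q$. The vectors $G_g$ are orthogonal. By duality they have a linear combination $G$ with $\|G\|\lle1$ and
\[
\sum_{g\ne f}|I_q(g,s)|^2=|I|^2,\qquad I=\int_{[\GG]}F(h)\overline{G(h)}E(ho_q,s)\,dh .
\]
Put $D'=(D,q)$, $A=(N,q)/D'$ and $C=(M,q)/D'$. Then
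\[
q=D'AC,\qquad A\mid N_1,\qquad C\mid M_1,\qquad (A,C)=1 .
\]
Let $F'(h)=F(h\gamma_{D'}^{-1})$ and $G'(h)=G(h\gamma_{D'}^{-1})$, so that $I=\int F'(h)\overline{G'(h)}E(ho_{AC},s)\,dh$.

Let $U_A=\prod_{p\mid A}\bar n(\Z_p)$, and define $U_C$ likewise. If $p\mid A$, then $D'$ and $M$ have the same $p$-adic valuation. As $\gamma_{D'}\bar n(u)\gamma_{D'}^{-1}=\bar n(D'u)$, it follows that $U_A$ fixes $G'$. In the same way $U_C$ fixes $F'$.

The orbit $U_Ao_A\subset S(A)$ has $A$ points. For $x$ in this orbit, let $F_x(h)$ be the mean of $F'(hu)$ over those $u\in U_A$ with $uo_A=x$. For the other $x\in S(A)$, put $F_x=0$. Define $G_y$ for $y\in S(C)$ in the same manner. Averaging the integrand over $U_A\times U_C$ gives $I=J(E(\cdot,s))/(AC)$, where
\begin{equation}\label{bilinear}
J(\Phi)=\sum_{x\in S(A)}\sum_{y\in S(C)}\int_{[\GG]}F_x(h)\overline{G_y(h)}\,\Phi(hxy)\,dh .
\end{equation}

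Now insert the decomposition of $E(\cdot,s)$ from Lemma \ref{kernel}. Constants contribute nothing, because $F_x\perp G_y$. The translation by $b$ in that lemma can be moved onto $F_x$ and $G_y$. After this, each $F_x$ has the form $a(r)V\otimes\varphi_{\rm fin}$ with $r+r^{-1}\ll T^{3}$, has norm $\lle1$, and is fixed by $K(N)$. If $\gamma o\in S(n)$, then $F_x(h\gamma^{-1})$ is fixed by $K(Nn)$, so Lemma \ref{mass} applies to it.

After dividing by factors $\lle1$, it therefore remains to bound $J(\cS\psi)$ under the following conditions.
\begin{itemize}
\item[(a)] Each $F_x$ lies in $\pi_f$ and is fixed by $K_p$ for $p\nmid N$. For all $n\mid AC$, all $w\in S(n)$ and all measurable $\Psi\ge0$ on $\cX$,
\[
\int_{[\GG]}|F_x(h)|^2\Psi(hw)\,dh\le\int_\cX\Psi\min(1,\hgt^{-3\epsilon}).
\]
\item[(b)] Each $G_y$ lies in the sum of the $\pi_g$ with $g\in\cF(M,T)\setminus\{f\}$, is fixed by $K_p$ for $p\nmid M$, and has $\|G_y\|\le1$.
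\item[(c)] $|\psi(v)|\le|v|^{-1-2\epsilon}(1+|v|/R)^{-4}$.
\end{itemize}
More precisely, let $\Delta(A,C)$ be the largest value of $|J(\cS\psi)|^2/(AC)$ among the expressions that have arisen. Then \eqref{period} gives
\begin{equation}\label{reduction}
\sum_{g\ne f}|L(s,f\otimes g)|^2\lle T^2D\sum_{A\mid N_1}\sum_{C\mid M_1}\Delta(A,C).
\end{equation}

\subsection{Step 3. Removing the short vectors.}
Let $1\le Y\le(MN)^{2}$ be a parameter. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,\frac12]$ and is supported in $[0,1)$. Write $\psi=\psi_1+\psi_2$ with $\psi_1(v)=\psi(v)\chi(Y|v|^2)$.

\begin{lem}\label{short}
We have $|J(\cS\psi_1)|^2\lle AC\cdot C(1+A/Y)$.
\end{lem}
\begin{proof}
By (C1) and (c),
\[
|\cS\psi_1|\ll\sum_{H=2^iY,\ i\ge0}H^{1/2+\epsilon}\,\mathbf 1_{\hgt\ge H}.
\]
Fix $H$, $y$ and $h$, and let $\Lambda=hy$. Suppose that $x\in S(A)$ and $\hgt(hxy)\ge H$. By (C2), a shortest vector of $\Lambda_x$ has the form $dv$, where $v$ is primitive in $\Lambda$ and $d\mid A$ is its order modulo $\Lambda_x$. We have $d^2|v|^2\le A/H$. By (C1) and (C2), a given $d$ occurs for $O(d(1+A/H))$ points $x$.

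Let $x_d\in S(A/d)$ be the point between $o$ and $x$. The vector $v$ lies in $\Lambda_{x_d}=\Lambda_x+(A/d)\Lambda$, so $\hgt(hx_dy)\ge dH$. Cauchy's inequality now gives, uniformly in $H$,
\[
\Big(\sum_x|F_x(h)|\,\mathbf 1_{\hgt(hxy)\ge H}\Big)^2\lle\Big(1+\frac AH\Big)\sum_{d\mid A}d\sum_x|F_x(h)|^2\,\mathbf 1_{\hgt(hx_dy)\ge dH}.
\]
By (a), the integral of the right side is $\lle A(1+A/Y)H^{-1-3\epsilon}$. Hence, by (b),
\[
|J(\cS\psi_1)|\lle C\,\big(A(1+A/Y)\big)^{1/2}\sum_HH^{-\epsilon/2},
\]
and the last sum converges.
\end{proof}

\subsection{Step 4. Bounding the norms of the truncated series.}
Put $\Theta=\cS^0\psi_2$. Since $F_x\perp G_y$, we have $J(\cS\psi_2)=J(\Theta)$. Let $n\ll(MN)^{O(1)}$. By (c), $\|\psi_2\|\lle1$, so Lemma \ref{tempered} gives
\begin{equation}\label{gram}
\Big\|\sum_{w\in S(n)}c_w\Theta_w\Big\|^2\lle\sum_w|c_w|^2 .
\end{equation}

The vectors of length at least $1$ contribute $O(R)$ to $\cS\psi_2$, by (C1) and (c). The mean of $\cS\psi_2$ is also $O(R)$, and there are at most two shorter primitive vectors. Therefore
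\[
|\Theta|^2\lle R^2+\cS\xi,\qquad \xi(v)=|v|^{-2}\,\mathbf 1_{1/(2Y)\le|v|^2\le1}.
\]
We have $\int\xi\lle1$ and $\|\xi\|^2\ll Y$. Applying Lemma \ref{tempered} to $\xi$, we get
\begin{equation}\label{fourth}
\Big\|\sum_{w\in S(n)}|\Theta_w|^2\Big\|=\big\|\cT_n|\Theta|^2\big\|\lle nR^2+\sqrt{nY}.
\end{equation}

\subsection{Step 5. Applying the large sieve type inequality at the level of $g$.}
Take $Y=A$. In \eqref{bilinear} apply Cauchy's inequality in $y$ and $h$. Then use Theorem \ref{sieve} at each point $h$, with $n=C$, $\cW=S(A)$ and $c_x=F_x(h)$. By \eqref{gram} and (a),
\[
|J(\Theta)|^2\lle C\int_{[\GG]}\big(C+B(h)\big)\sum_x|F_x(h)|^2\,dh\lle AC\,\big(C+\|B\|\big).
\]
Here (a) applies because $B$ is a function on $\cX$. Together with Lemma \ref{short}, this yields
\begin{equation}\label{withB}
|J(\cS\psi)|^2\lle AC\,\big(C+\|B\|\big).
\end{equation}
By Theorem \ref{sieve} and \eqref{fourth}, $\|B\|\lle R^2C^{1-\delta}A$. Hence
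\begin{equation}\label{first}
\Delta(A,C)\lle C+R^2C^{1-\delta}A .
\end{equation}

\subsection{Step 6. Amplifying $f$ and transposing.}
Now take $Y=CP^2$. Let $p$ run over the first $P$ primes not dividing $MN$, so that $p\lle P$. We have $\lambda_f^*(p^2)=\lambda_f^*(p)^2-1-1/p$. So we can choose $\ell_p\in\{p,p^2\}$ and a sign $\sigma_p$ with $\sigma_p\lambda_f^*(\ell_p)\ge1/2$. Put
\[
\cW=\bigsqcup_pS(C\ell_p),\qquad c_{yz}(h)=\sigma_p\,\ell_p^{-1/2}\,\overline{G_y(hz)}\qquad\big(y\in S(C),\ z\in S(\ell_p)\big).
\]
Write $\bc(h)=(c_w(h))_{w\in\cW}$, and let $|\cdot|$ be the Euclidean norm. By (b), $\int|\bc|^2\lle CP$.

The operator $\cT_{\ell_p}$ is self-adjoint and multiplies every $F_x$ by $\ell_p^{1/2}\lambda_f^*(\ell_p)$. Hence
\[
\Big(\sum_p\sigma_p\lambda_f^*(\ell_p)\Big)J(\Theta)=\int_{[\GG]}\sum_{x\in S(A)}F_x(h)\sum_{w\in\cW}c_w(h)\Theta(hxw)\,dh .
\]
For a numerical vector $\bc$, put $\Gamma(\bc)=\|\sum_wc_w\Theta_w\|$. By Cauchy's inequality in $x$ and Theorem \ref{sieve} with $n=A$, the integrand has modulus at most
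\[
\Big(\sum_x|F_x(h)|^2\Big)^{1/2}\Big(\nu(A)^{1/2}\,\Gamma(\bc(h))+B(h)^{1/2}|\bc(h)|\Big).
\]
We apply Cauchy's inequality in $h$, keeping $B$ together with the $F_x$, and use (a). This gives
\begin{equation}\label{amplified}
P^2|J(\Theta)|^2\lle A^2\int_{[\GG]}\Gamma(\bc(h))^2\,dh+ACP\,\|B\| .
\end{equation}
No pointwise information about $G$ has been used, which is why the whole sum over $g$ costs no more than one term. Since $C\ell_p\lle CP^2=Y$, Theorem \ref{sieve} and \eqref{fourth} give
\begin{equation}\label{Bamp}
\|B\|\lle R^2A^{1-\delta}CP^3 .
\end{equation}

It remains to bound $\Gamma$. Write the part of $\bc$ supported on $S(C\ell_p)$ as $\bc_p'+\bc_p''$, where $\bc_p''$ is obtained by replacing each $c_{yz}$ by its mean over $z\in S(\ell_p)$. The function $\sum_w(\bc_p')_w\Theta_w$ has average zero under $K_p$, and it is fixed by $K_{p'}$ for every other prime $p'$ of the amplifier. These functions are therefore mutually orthogonal. By \eqref{gram},
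\[
\Gamma(\bc)^2\le2\sum_p\Gamma(\bc_p')^2+2P\sum_p\Gamma(\bc_p'')^2\lle|\bc|^2+P\sum_p|\bc_p''|^2 .
\]
Moreover, by (b) and \eqref{star},
\[
\sum_p\int_{[\GG]}|\bc_p''(h)|^2dh\le\sum_y\sum_p\frac{\|\cT_{\ell_p}G_y\|^2}{\ell_p^2}\le\nu(C)\max_{g}\sum_p\frac{\lambda_g^*(\ell_p)^2}{\ell_p}\lle C .
\]
Thus $\int\Gamma(\bc(h))^2dh\lle CP$. We insert this and \eqref{Bamp} into \eqref{amplified}. Lemma \ref{short} contributes a further $C+A/P^2$ to $\Delta(A,C)$, which is smaller. We obtain
\begin{equation}\label{second}
\Delta(A,C)\lle AP^{-1}+R^2A^{1-\delta}CP^2 .
\end{equation}

\subsection{Conclusion.}
The right sides of \eqref{first} and \eqref{second} increase with $A$ and $C$, and $R^2=(1+|t|)^{1/2}$. Inserting them into \eqref{reduction} gives \eqref{B1} and \eqref{B2}. This proves Proposition \ref{main}.\qed

\section{The Estimation of Weight Functions}\label{weights}

We prove the two archimedean lemmas used in Steps 1 and 2. Write $\sigma=\Re s$, so that $|2\sigma-1|\le\epsilon$.

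\begin{lem}\label{arch}
There is a constant $c_0\in(0,1)$, depending only on $t_0$, such that the integral \eqref{Jdef} satisfies $|\mathcal J(u,s)-1|\le1/2$ whenever $|t_g|\le T$ and $|u|\le c_0T^{-2}$.
\end{lem}
\begin{proof}
In the Kirillov model of a representation with Laplace eigenvalue $\lambda$, the standard basis of $\mathfrak{sl}_2(\R)$ acts by
\[
2\pi iy,\qquad 2y\partial_y,\qquad \mathsf Y=-\frac1{2\pi i}\Big(y\partial_y^2+\frac\lambda y\Big),
\]
where $\mathsf Y$ generates $\bar n(u)$. Let $\mathcal N_m(W)$ be the sum of the norms of the derivatives of $W$ of order at most $m$ in this basis. Then $\mathcal N_m(V)\ll_m1$ in $\pi_{f,\infty}$, and $\mathcal N_m(V_s)\ll_mT^{2m}$ in $\pi_{g,\infty}$. For $|u|\le1$, applying $\bar n(u)$ changes $\mathcal N_m$ by a bounded factor.

Since $\frac12-\theta>\frac13$, \cite[Proposition 3.2.3]{MV} provides an absolute $m\ge1$ such that
\begin{equation}\label{whittaker}
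|W(y)|\ll\mathcal N_m(W)\min\big(|y|^{1/3},|y|^{-1}\big)
\end{equation}
for all smooth vectors $W$, uniformly over the archimedean components of cuspidal representations.

By Taylor's formula, $\bar n(u)V=V+V'+V''$, where
\[
V'=\sum_{1\le i<m}\frac{u^i}{i!}\mathsf Y^iV,\qquad \mathcal N_m(V'')\ll|u|^m .
\]
We have $\mathcal J(0,s)=1$ and $\|\bar n(u)V_s-V_s\|\le|u|\,\|\mathsf YV_s\|\ll|u|T^2$. So $V$ contributes $1+O(|u|T^2)$ to $\mathcal J(u,s)$. The function $V'$ is supported in $[1,2]$ and has norm $O(|u|)$, so it contributes $O(|u|)$. By \eqref{whittaker}, $V''$ contributes $O(|u|^mT^{2m})$. The lemma follows for small $c_0$.
\end{proof}

\begin{lem}\label{kernel}
Let $b=\operatorname{diag}(R^{-2},R^2)$. There are smooth functions $\psi',\psi''$ on $\R^2\setminus\{0\}$, depending only on $s$ and $t$, such that $E(\Lambda,s)-\cS\psi'(\Lambda)-\cS\psi''(\Lambda b)$ is constant and
\[
|\psi'(v)|+|\psi''(v)|\ll T^{O(\epsilon)}|v|^{-1-2\epsilon}(1+|v|/R)^{-4}.
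\]
\end{lem}
\begin{proof}
Let $\hat\phi(v)=\int\phi(v')e(v_1v_2'-v_2v_1')\,dv'$. For a unimodular lattice, Poisson summation reads $\sum_{v\in\Lambda}\phi(rv)=r^{-2}\sum_{v\in\Lambda}\hat\phi(v/r)$. We apply it for $r<1/R$. Since $\phi(0)=0$, we obtain
\begin{equation}\label{poisson}
E(\Lambda,z)=\sum_{0\ne v\in\Lambda}\Big(\int_{1/R}^\infty\phi(rv)r^{2z}d^\times r+\int_R^\infty\hat\phi(rv)r^{2-2z}d^\times r\Big)+\hat\phi(0)\frac{R^{2-2z}}{2z-2}.
\end{equation}
At $z=s$, call the two integrals $k'(v)$ and $k''(vb)$.

The function $\phi$ is bounded and supported in $1\le|v|\le3$. Hence $k'(v)\ll|v|^{-2\sigma}\mathbf 1_{|v|\le3R}$.

Next, $\hat\phi$ is a product of two one-dimensional Fourier transforms. The transform of $V(|y|)^2|y|^{-2s}$ at $v_1$ is $O(R^{-2})$ by the second derivative test. For $|v_1|\ge10R^4$ it is $O(|v_1|^{-10})$ by partial integration. Therefore
\[
\hat\phi(v)\ll R^{-2}\big(1+|v_1|R^{-4}\big)^{-10}(1+|v_2|)^{-10}\ll R^{-2}\big(1+|vb|R^{-2}\big)^{-10}.
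\]
Integrating over $r\ge R$ gives $k''(v)\ll R^{2-4\sigma}|v|^{2\sigma-2}(1+|v|/R)^{-8}$.

Both $k'$ and $k''$ thus satisfy the bound in the lemma. So do $\psi'(v)=\sum_{m\ge1}k'(mv)$ and $\psi''(v)=\sum_{m\ge1}k''(mv)$, because $\sum m^{-1-2\epsilon}$ converges.
\end{proof}

\section{The Proofs of Theorems \ref{sieve} and \ref{almost}}\label{last}

\begin{proof}[Proof of Theorem \ref{sieve}]
For $w,w'\in\cW$ put $\Psi_{w,w'}=\Theta_w\overline{\Theta_{w'}}-\langle\Theta_w,\Theta_{w'}\rangle$. Expanding the square, we have
\[
\sum_{x\in S(n)}\Big|\sum_wc_w\Theta(hxw)\Big|^2=\nu(n)\Big\|\sum_wc_w\Theta_w\Big\|^2+\sum_{w,w'}c_w\overline{c_{w'}}\,\cT_n\Psi_{w,w'}(h).
\]
By Cauchy's inequality, the last sum is at most $B(h)\sum_w|c_w|^2$, where
\begin{equation}\label{Bdef}
B(h)^2=\sum_{w,w'\in\cW}|\cT_n\Psi_{w,w'}(h)|^2 .
\end{equation}
The group $K$ permutes $S(n)$ and $\cW$, and it preserves the inner products $\langle\Theta_w,\Theta_{w'}\rangle$. So $B$ is $K$-invariant, that is, a function on $\cX$.

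Each $\Psi_{w,w'}$ satisfies the hypotheses of Lemma \ref{gap}. Hence $\|B\|^2\ll n^{2-2\delta+2\epsilon}\sum_{w,w'}\|\Psi_{w,w'}\|^2$. Finally,
\begin{equation}\label{HS}
\sum_{w,w'}\|\Psi_{w,w'}\|^2\le\sum_{w,w'}\int_{[\GG]}|\Theta_w|^2|\Theta_{w'}|^2=\Big\|\sum_w|\Theta_w|^2\Big\|^2 ,
\end{equation}
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
We follow Section \ref{proof} with $s=\frac12$, $t=0$, $T=t_0$ and $D=R=1$. In this proof $\lle$ allows factors $(XN)^{O(\epsilon)}$. The function $\psi$ is a constant multiple of one of the two functions in Lemma \ref{kernel}, which are now fixed. In Step 5 we have $Y=A$. So $\Theta$ depends only on $\psi$ and $A$, and the function $B=B_{A,C}$ in \eqref{withB} does not depend on $f$. By \eqref{reduction} and \eqref{withB}, the sum in the theorem is
\begin{equation}\label{avg}
\lle X^2+X\sum_\psi\sum_{A\mid N}\ \sum_{\substack{C\le X\\ (C,N)=1}}\frac{\|B_{A,C}\|}{C}.
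\end{equation}

Fix $\psi$ and $A$, and let $w,w'\in S(A)$. Lie derivatives commute with $\cS$ and with dilations of $\R^2$, and they take $\phi$ and $\hat\phi$ to other Schwartz functions. By \eqref{poisson} and (C1), the Lie derivatives of $\Theta$ of order at most $2$ are therefore $\ll A^{O(1)}$ everywhere. Hence $\|\Omega\Psi_{w,w'}\|\ll A^{O(1)}$, where $\Omega$ is the Casimir operator. It follows that, for a large absolute constant $m$, the cuspidal components of $\Psi_{w,w'}$ with archimedean parameter exceeding $(2XN)^m$ have total norm $O((XN)^{-10})$.

As in Lemma \ref{gap}, the other components are Eisenstein series or cusp forms of level dividing $A^2$. On these we use the divisor bound and \eqref{star}. This gives
\[
\sum_{\substack{C\le X\\ (C,N)=1}}\frac{\|\cT_C\Psi_{w,w'}\|^2}{C^2}\lle\|\Psi_{w,w'}\|^2+N^{-10}.
\]
Sum over $w,w'$ and use \eqref{Bdef}, \eqref{HS} and \eqref{fourth}. We get $\sum_C\|B_{A,C}\|^2C^{-2}\lle A^2$. By Cauchy's inequality, the innermost sum in \eqref{avg} is $\lle X^{1/2}A$. This proves the first assertion.

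For $X=2N^2$ the resulting bound is $N^{4+\epsilon}$. Each level $M\in[N^2,2N^2]$ that violates the second assertion contributes at least $N^{2+6\eta}$ to the sum, so there are $O_\eta(N^{2-\eta})$ such levels.
\end{proof}

\end{document}
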